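\documentclass[11pt]{article}
\usepackage{a4wide,amsmath,amssymb}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cL}{\mathcal{L}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcounter{thm}
\newcounter{lem}
\newcommand{\thm}[1]{\par\vspace{4mm}\refstepcounter{thm}
\noindent{\bf Theorem \thethm.} {\sl #1}\par\vspace{4mm}}
\newcommand{\lem}[1]{\par\vspace{4mm}\refstepcounter{lem}
\noindent{\bf Lemma \thelem.} {\sl #1}\par\vspace{3mm}}
\newcommand{\pf}{\noindent{\bf Proof.} }
\newcommand{\eop}{\hfill$\Box$\par\vspace{3mm}}

\begin{document}

\begin{center}
{\Large THE BOCHNER--KRALL PROBLEM\\ FOR\\
\vspace{2mm}DIFFERENTIAL EQUATIONS OF INFINITE ORDER}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{5mm}

\begin{abstract}
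Let $\{p_n(x)\}_{n=0}^{\infty}$ be orthogonal with respect to a positive
measure $\mu$ whose support has convex hull $[-1,1]$. Suppose that these
polynomials satisfy a nontrivial equation
$$\sum_{i=0}^{\infty}a_i(x)y^{(i)}(x)=\lambda_ny(x),\qquad
\max_{-1\le x\le 1}|a_i(x)|\le\frac{C^{i+1}}{(i!)^s},$$
with coefficients independent of $n$.

We prove that if $s>2$, then $\mu$ is a Jacobi weight together with point
masses at the endpoints, and that a mass can only occur at an endpoint whose
exponent is a nonnegative integer. The same holds for every $s>1$ if $\mu$ is
regular, for instance if its density is positive almost everywhere. So in
these cases an equation of infinite order forces one of finite order.

The conclusion fails for $s=1$. This is the class to which Koekoek's
equations for the symmetric generalized ultraspherical polynomials belong.
\end{abstract}

\vspace{5mm}

{\bf AMS Subject Classification:} Primary 33C47, 34A35, Secondary 42C05

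\section{Introduction}

In 1929 S.~Bochner \cite{Bochner} determined the polynomial eigenfunctions of
second order differential operators. H.L.~Krall \cite{Krall38} then asked for
all orthogonal polynomials $\{p_n(x)\}_{n=0}^{\infty}$ which satisfy an
equation
\be\label{dv}Ly:=\sum_{i\ge 0}a_i(x)y^{(i)}(x)=\lambda_ny(x),\qquad
y=p_n,\quad n=0,1,2,\ldots,\ee
of finite order, with coefficients that do not depend on $n$. He settled the
order four in \cite{Krall40}.

Krall's examples on a finite interval belong to the family of
T.H.~Koornwinder \cite{Koorn}, which has the weight function
\be\label{weight}c\,(1-x)^{\alpha}(1+x)^{\beta}+M\delta(x+1)+N\delta(x-1),
\qquad c>0,\quad\alpha,\beta>-1,\quad M,N\ge 0.\ee
In \cite{Sym} R.~Koekoek found explicit differential equations for the case
$\beta=\alpha$, $N=M$. The general case was treated by J.~Koekoek and
R.~Koekoek in \cite{Jac}. These equations exist for all values of the
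parameters, but as a rule their order is infinite. Those of \cite{Jac} are of
finite order when
\be\label{int}M=0\;\mbox{ or }\;\beta\in\{0,1,2,\ldots\},\qquad\mbox{and}\qquad
N=0\;\mbox{ or }\;\alpha\in\{0,1,2,\ldots\}.\ee

For finite order the converse is known. K.H.~Kwon and D.W.~Lee \cite{KL}
proved that a compactly supported positive measure must be of the form
(\ref{weight}), with integer restrictions on the exponents; see also
\cite{BRS}. Recently K.~Castillo and B.~Shapiro \cite{CS} solved Krall's
problem for every finite order, without assuming positivity or compact
support.

In this paper we turn to the classification problem for infinite order. Here
a condition on the size of the coefficients cannot be avoided. As
I.M.~Sheffer \cite{Sheffer} observed, any sequence of polynomials of degrees
$0,1,2,\ldots$ satisfies (\ref{dv}), with arbitrarily prescribed eigenvalues,
for suitable polynomials $a_i$ of degree at most $i$; see also \cite{KS}. We
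say that (\ref{dv}) is {\em of class $s$} if
\be\label{class}\max_{-1\le x\le 1}|a_i(x)|\le\frac{C^{i+1}}{(i!)^s},\qquad
i=0,1,2,\ldots\ee
for some constant $C$. We call it {\em nontrivial} if $a_i\ne 0$ for some
$i\ge 1$.

By Taylor's formula, shifts and reflections are of class 1. For $s>1$ the
operator $L$ is local: it is an ultradifferential operator of Gevrey type
\cite{Komatsu}, and it acts on the functions holomorphic in any open set.
Such a class contains all operators of finite order, and many of infinite
order, for example the entire functions of sufficiently small order of the
Jacobi operator.

We will show that these local equations give no new compactly supported
positive measures: (\ref{weight}) with (\ref{int}) is the complete list. We
prove this for all measures if $s>2$, and for all regular measures if $s>1$.
It extends the theorem of Kwon and Lee, and the compactly supported positive
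case of \cite{CS}, to infinite order. We will also show that the bound $s>1$
cannot be improved. The case of an irregular measure with $1<s\le 2$ is not
settled here, and we do not treat unbounded supports or signed measures.

The proofs for finite order start from the highest coefficients of $L$, or
from the vanishing of an iterated commutator of $L$ with $x$. Neither is
available for infinite order. We work instead with the kernel of a high power
of $L$, chosen so that the eigenvalues near one degree dominate. The choice of
this degree is an adaptation of the P\'olya peaks of value distribution theory
\cite{Edrei}. At the endpoints we construct a second functional for which $L$
is symmetric. A similar device is used in \cite{CS} to exclude poles of the
weight.

\section{Some classical formulas and estimates}

Throughout, $\mu$ is a probability measure with infinite support, and
$[-1,1]$ is the smallest interval containing this support. The polynomials
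$p_j$ are orthonormal, with positive leading coefficients. We write
$\|\cdot\|$ for the maximum norm on $[-1,1]$ and $\|\cdot\|_{\mu}$ for the
norm of $L^2(\mu)$. The letters $c$ and $C$ denote positive constants which
may change from one occurrence to the next. For the facts quoted in this
section see \cite{Szego}, \cite{BE} and \cite{Ransford}.

We put $G(\cosh u)=|\Re u|$ and $G_*=\min(1,G)$. Every polynomial $P$
satisfies Bernstein's inequality $|P(x)|\le\|P\|\,e^{G(x)\deg P}$. For
$x\notin[-1,1]$ let
$$m(x)=\int\frac{d\mu(\xi)}{x-\xi},\qquad
Q_j(x)=\int\frac{p_j(\xi)\,d\mu(\xi)}{x-\xi},\qquad q_j=p_jm-Q_j.$$
Then $q_j$ is a polynomial, and $\|q_j\|\le\|p_j'\|\le j^2\|p_j\|$. By
orthogonality we may insert the factor $T_j(\xi)/T_j(x)$ in the integral for
$Q_j$, where $T_j$ is the Chebyshev polynomial. This gives the second of the
bounds
\be\label{Q}|m|\le CG_*^{-2},\qquad |Q_j|\le Ce^{-jG}G_*^{-3}.\ee
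The three term recurrence relation shows that
\be\label{wr}p_jq_{j+1}-p_{j+1}q_j=p_{j+1}Q_j-p_jQ_{j+1}
\quad\mbox{is a constant}\;\ge 1.\ee

We call $\mu$ {\em regular} if for every $\eta>0$ there is a $C_{\eta}$ such
that
$$\|P\|\le C_{\eta}e^{\eta\deg P}\|P\|_{\mu}\qquad\mbox{for all polynomials }P.$$
This means that $\mu$ has support $[-1,1]$ and is regular in the sense of
Stahl and Totik. It holds whenever $\mu'>0$ almost everywhere on $[-1,1]$; see
\cite[Chapters 3 and 4]{ST}.

Besides the two-constants theorem for subharmonic functions, we need three
facts from function theory.

\begin{itemize}
\item[(A)] Let $\gamma,Y>0$. If $v$ is subharmonic in $|\zeta-\zeta_0|<\tau$
and $v(\zeta)\le Y(\tau/|\Im\zeta|)^{\gamma}$ there, then
$v(\zeta_0)\le C_{\gamma}Y$.

This is a simple case of the theorem of Levinson and Domar \cite{Domar}. It
follows from the fact that $(v^+)^{1/(2\gamma)}$ satisfies the sub-mean value
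inequality up to a constant factor \cite{FS}.

\item[(B)] Let $X$ be a compact subset of a domain on the Riemann sphere. If
$\psi\ge 0$ is superharmonic in this domain, then the mean of $\psi$ over a
disc in $X$ of radius $d<\frac12$ is at most $C\log(1/d)\inf_X\psi$, where $C$
does not depend on $\psi$ or on the disc.

This follows from the Riesz representation and Harnack's inequality.

\item[(C)] We call an interval $J\subset(-1,1)$ {\em good} if the logarithmic
potential of $\mu$ is finite at both of its endpoints. Almost all intervals
are good. If $J$ is good and $F$ is holomorphic on the rectangle
$\Pi=J+\ii[-b,b]$, then $m$ is integrable over $\partial\Pi$ and, by Fubini's
theorem,
$$\int_JF\,d\mu=\frac{1}{2\pi\ii}\oint_{\partial\Pi}Fm\,dx.$$
\end{itemize}

\section{The differential equations of class $s$}

Our main result is the following.

\thm{\label{main}Suppose that $s>2$, or that $s>1$ and $\mu$ is regular. Then
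the following statements are equivalent.

{\rm (i)} The polynomials $\{p_n(x)\}_{n=0}^{\infty}$ satisfy a nontrivial
equation (\ref{dv}) of class $s$.

{\rm (ii)} The measure $\mu$ is of the form (\ref{weight}), and (\ref{int})
holds.

{\rm (iii)} The polynomials $\{p_n(x)\}_{n=0}^{\infty}$ satisfy a nontrivial
equation (\ref{dv}) of finite order.}

The implication (ii)$\Rightarrow$(iii) is classical for $M=N=0$, and is the
main result of \cite{Jac} otherwise. The implication (iii)$\Rightarrow$(i) is
obvious. From now on we assume that (i) holds for some $s>1$. We will derive
(ii) in section 6 from the next two theorems.

\thm{\label{reg}If $s>2$, then $\mu$ is regular.}

\thm{\label{cont}If $\mu$ is regular, then on $(-1,1)$ it has a positive
analytic density $w$, and $w'/w$ extends to a function $g$ which is
holomorphic in $\mathbb{C}\setminus\{-1,1\}$. If moreover
$\|P\|\le C(1+\deg P)^C\|P\|_{\mu}$ for all polynomials $P$, then $g(x)\to 0$
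as $x\to\infty$.}

These are proved in sections 4 and 5. First we collect some properties of $L$.

Since $L$ does not raise the degree, $a_i$ is a polynomial of degree at most
$i$. By (\ref{class}) and the inequalities of Bernstein and Cauchy, $L$ acts
continuously on the functions holomorphic in any open set. We have
\be\label{sym}\int(f_1Lf_2-f_2Lf_1)\,d\mu=0\ee
for polynomials, and hence for entire functions.

Let $1<s'<s$. For every interval $I$ there is a nondecreasing function $\chi$
which is $0$ to the left of $I$, is $1$ to the right of $I$, and satisfies
$|\chi^{(i)}|\le(C/|I|)^i(i!)^{s'}$. We call $\chi$ a {\em cut-off function}.
Convolution with Gaussians and dominated convergence show that (\ref{sym})
remains true if $f_2$ is a cut-off function times a polynomial.

We fix $\rho$ with $1/s<\rho<1$.

\lem{\label{peak}For every large $X$ there are an integer $n$ with
$X<n\le\exp(CX^{1/s})$ and a number $\kappa$ with $c\le\kappa\le Cn^{1/s}$
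such that $|\lambda_n|\ge 1$ and
\be\label{pk}|\lambda_j|\le|\lambda_n|
\exp\Big(\frac{\kappa}{\rho}\big[(j/n)^{\rho}-1\big]\Big)\quad(j\ge 0),\qquad
\frac{\lambda_{n+1}}{\lambda_n}=1+O(n^{\rho-1}).\ee}

We call such an integer $n$ a {\em peak}. For a large peak, (\ref{pk}) implies
that $\lambda_n\ne\lambda_j$ for $j<n$, and that $\lambda_{n+1}\ne\lambda_j$
for $j\le n/2$.

\vspace{3mm}

\pf Let $a_{ii}$ be the coefficient of $x^i$ in $a_i$, so that
$|a_{ii}|\le 2^i\|a_i\|$. The entire function
$\lambda(z)=\sum_ia_{ii}z(z-1)\cdots(z-i+1)$ satisfies $\lambda(j)=\lambda_j$
and $|\lambda(z)|\le C\exp(C|z|^{1/s})$.

We first bound $S(X)=\max_{j\le X}|\lambda_j|$ from below. The function
$$F(\zeta)=e^{-\ii\zeta x}Le^{\ii\zeta x}=\sum_ja_j(x)(\ii\zeta)^j$$
is entire with values in $L^2(\mu)$, and
$\|F(\zeta)\|_{\mu}\le C\exp(C|\zeta|^{1/s})$. For real $\zeta$ with
$|\zeta|\le X$ and for $j\ge 8X$, the $j$-th Fourier coefficient of
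$e^{\ii\zeta x}$ is at most $X^j/j!\le e^{-j}$. So
$\|F(\zeta)\|_{\mu}\le S(8X)+C$ for these $\zeta$. The two-constants theorem
in the two halves of the disc $|\zeta|<X$ now gives
$\|F(\zeta)\|_{\mu}\le C(S(8X)+1)$ for $|\zeta|\le X^{1-1/s}$. Some $a_j$ with
$j\ge 1$ is not zero, so Cauchy's inequality yields $S(8X)\ge cX^{1-1/s}$ for
large $X$.

For small $\eta>0$ let $\Phi(\eta)=\max_j(\log|\lambda_j|-\eta j^{\rho})$, and
let $n=n(\eta)$ be the largest index at which the maximum is attained. The
first part of (\ref{pk}) holds with $\kappa=\rho\eta n^{\rho}$. The bound on
$S$ gives $\Phi(\eta)\ge c_0\log(1/\eta)$ with $c_0>0$. Hence
$n(\eta)\to\infty$ as $\eta\to 0$, and
$\eta n^{\rho}\le\log|\lambda_n|\le Cn^{1/s}$. This implies
$\kappa\le Cn^{1/s}$ and $n\le\eta^{-C}$.

The function $\Phi$ is convex, and $\Phi'(\eta)=-n(\eta)^{\rho}$ almost
everywhere. Put $\eta_1=\sup\{\eta:n(\eta)>X\}$. Then
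$c_0\log(1/\eta_1)\le\Phi(\eta_1)\le CX^{1/s}$. Let
$\eta_2=\eta_1\exp(-C_1X^{1/s})$ with $C_1$ large. If
$\eta n(\eta)^{\rho}<c_0/2$ on the whole of $(\eta_2,\eta_1)$, then
$\Phi(\eta_2)\le(C+c_0C_1/2)X^{1/s}$, which contradicts the lower bound for
$\Phi$. So some $\eta$ in this interval has $\kappa\ge c$, and for this $\eta$
we have $X<n\le\exp(CX^{1/s})$.

It remains to estimate $\lambda_{n+1}$. The function
$f(z)=\lambda(z)e^{-\kappa(z-n)/n}/\lambda_n$ is bounded by $1$ at the
nonnegative integers, and by $\exp(Cn^{1/s})$ for $|z|\le 4n$. Let $x$ be real
with $|x-n|\le n/4$, and let $T=n/2$. We integrate
$$\frac{f(z)\,e^{-(z-x)^2/T}}{(z-x)\sin\pi z}$$
over the rectangle with horizontal sides $\Im z=\pm T$ and with vertical sides
through the half-integers nearest to $x\pm T$. The integral is $O(e^{-cn})$,
so the residue theorem gives $|f(x)|\le C\log n$. By the two-constants theorem
a bound of the same form holds for $|z-n|\le n^{1-1/s}$. Hence
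$f(n+1)=1+O(n^{1/s-1}\log n)$, and (\ref{pk}) follows.\eop

\section{Proof of theorem \ref{reg}.}

Choose $1<s'<s-1$ and put $b=1/(s-s')<1$. We claim that for every compact
interval $J\subset(-1,1)$ there is a $C$ such that
\be\label{low}\mu(I)\ge\exp(-C|I|^{-b})\qquad\mbox{for all intervals }I\subset J.\ee

If not, there are intervals $I_k\subset J$ with
$\mu(I_k)<\exp(-k|I_k|^{-b})$. Let $\chi_k$ be a cut-off function for $I_k$.
For fixed $i$, the function $L(\chi_kp_i)-\chi_kLp_i$ vanishes outside $I_k$.
By (\ref{class}) it is at most $C\exp(C|I_k|^{-b})$ on $I_k$. So (\ref{sym})
gives
$$(\lambda_j-\lambda_i)\int\chi_kp_ip_j\,d\mu
=\int p_j\big[L(\chi_kp_i)-\chi_kLp_i\big]d\mu\longrightarrow 0.$$
Passing to a subsequence, we obtain a decomposition $\mu=\mu_1+\mu_2$ into the
restrictions of $\mu$ to two complementary intervals. Both parts are nonzero,
and for both of them $p_i$ and $p_j$ are orthogonal whenever
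$\lambda_i\ne\lambda_j$.

Let $n$ be a large peak. Suppose that one part is supported on $d$ points. The
polynomials $p_0,\ldots,p_{d-1}$ span all functions on these points, so $p_n$
and $p_{n+1}$ both vanish there. This contradicts (\ref{wr}). So both parts
have infinite support, and $p_n$ is an orthogonal polynomial of degree $n$ for
each of them. Then its zeros lie in the interior of both intervals, which is
impossible. This proves (\ref{low}).

Now let $\eta>0$ and let $P$ have degree $d\ge 1$. By the Remez inequality,
the subset of $[-1,1]$ on which $|P|\ge e^{-\eta d}\|P\|$ has measure at least
$c(\eta)>0$. It consists of at most $d+1$ intervals. So it contains an
interval of length at least $c'(\eta)/d$ inside a compact $J\subset(-1,1)$
which depends only on $\eta$. By (\ref{low}),
$$\|P\|_{\mu}^2\ge\exp\big(-2\eta d-C(\eta)d^b\big)\|P\|^2.$$
Since $b<1$, this proves theorem \ref{reg}.

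\section{Proof of theorem \ref{cont}.}

The idea is that the kernel $K$ of a high power of $L$ should satisfy
$K(y,x)/K(x,y)\approx-w(x)/w(y)$ wherever it is large. We first bound $K$ from
above. We then derive identities which express this relation without
mentioning $w$. Next we show that for each $x$ away from $\pm 1$ there is a
$y$ for which both $K(x,y)$ and $K(y,x)$ are large. Finally we obtain $g$ as a
limit of logarithmic derivatives of their quotient.

\subsection*{The kernel}

We let $n$ tend to infinity through peaks. Since $\mu$ is regular, there is a
nonincreasing $\eps=\eps(n)\to 0$ with $\eps\ge(\log n)^{-20}$ such that, for
large $n$ and all polynomials $P$,
\be\label{BM}\|P\|\le\exp\big(\eps^{10}(n+\deg P)\big)\,\|P\|_{\mu}.\ee
We put
$$E=n\eps^2,\qquad H=\eps^{-1/10},\qquad\gamma=\frac{\rho}{1-\rho}.$$
Fixed powers of $n$ and of $e^H$ are $e^{O(E)}$, and we absorb them without
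comment.

Choose a positive integer $\nu$ such that $\sigma=\nu\kappa/n$ is asymptotic
either to $\eps$ or to $\eps^{3/2}$. We call these two values of $\sigma$ the
{\em scales} $\sigma_1$ and $\sigma_2$. For either scale we define
$$\cL=e^{n\sigma}\lambda_n^{-\nu}L^{\nu}
=\sum_{i=0}^{\infty}\frac{A_i(x)}{i!}\frac{d^i}{dx^i},\qquad
K(x,y)=\sum_{i=0}^{\infty}\frac{A_i(x)}{(y-x)^{i+1}}.$$
Here $\deg A_i\le i$, and $A_i(x)$ is the value at $x$ of $\cL$ applied to
$y\mapsto(y-x)^i$. As $\cL$ acts continuously on arbitrarily small discs, we
have $\|A_i\|^{1/i}\to 0$. So $K$ is holomorphic for $x\ne y$, and it vanishes
at infinity in each variable. Moreover
$\cL f(x)=\frac{1}{2\pi\ii}\oint K(x,y)f(y)\,dy$.

Let $\Lambda_j$ be the eigenvalues of $\cL$. Since $\nu\le Cn$, lemma
\ref{peak} gives $|\Lambda_j|=e^{n\sigma+O(E)}$ for $j=n,n+1$. Maximizing over
$j$ in (\ref{pk}) gives, for all $j\ge 0$ and $\tau>0$,
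\be\label{B}|\Lambda_j|e^{-j\tau}\le e^{B(\tau)},\qquad
B(\tau)=\frac{n\sigma}{\gamma}\big[(\sigma/\tau)^{\gamma}-1\big].\ee
Note that $B(\sigma-O(\eps^2))=O(E)$ and that $B(2\sigma)=-cn\sigma$.

Applying $\cL$ to the expansion of $1/(y-x)$, we find
\be\label{exp}K(x,y)=\sum_j\Lambda_jp_j(x)Q_j(y),\qquad G(x)<G(y).\ee
For $x,y\notin[-1,1]$ we put
$$h(x,y)=\int\frac{K(\xi,y)}{x-\xi}\,d\mu(\xi)=\sum_j\Lambda_jQ_j(x)Q_j(y),$$
and for $x\ne y$ we define $R$ by
\be\label{R}m(x)K(x,y)+m(y)K(y,x)=R(x,y)+h(x,y).\ee
The function $R$ is symmetric. The formula
$$R(x,y)=\int\frac{K(x,y)-K(\xi,y)}{x-\xi}\,d\mu(\xi)+m(y)K(y,x)$$
shows that it extends holomorphically to all $x\ne y$ which are not both in
$[-1,1]$. From (\ref{Q}), (\ref{BM}), (\ref{B}) and (\ref{exp}) we obtain
\be\label{first}|K(x,y)|\le e^{O(E)}\qquad\mbox{if }\;
G(y)-G(x)\ge\sigma-O(\eps^2),\ee
\be\label{h}|h(x,y)|\le
\frac{\exp\big(B(G(x)+G(y)-\eps^2)+O(E)\big)}{G_*(x)^3G_*(y)^3}
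\qquad\mbox{if }\;G(x)+G(y)>\eps^2.\ee

\subsection*{Upper bounds}

The next lemma is weaker than (\ref{first}), but it holds for all directions
of $y-x$.

\lem{\label{crude}There is a constant $C_0$ such that, for
$\eps^2\le\tau\le 1$ and $|y-x|\ge C_0\tau(|x^2-1|^{1/2}+\tau)$,
$$\log|K(x,y)|\le\Theta:=
n\sigma\big[C_0(\sigma/\tau)^{\gamma}-1/\gamma\big]+O(E).$$}

\pf For $x\in[-1,1]$ let $\psi(x)=(1+\tau^2-x^2)^{1/2}$. The function
$$v(\zeta)=\log\big\|K(x,x+\zeta\psi(x))\big\|_{\mu}+n\sigma/\gamma$$
is subharmonic for $\zeta\ne 0$. Let $|\zeta|\le 2\tau$, $\eta=|\Im\zeta|$ and
$y=x+\zeta\psi$. Then $|y^2-1|\le C\psi^2$, and so
$\sinh G(y)\ge|\Im y|/|y^2-1|^{1/2}\ge c\eta$. By (\ref{exp}), (\ref{Q}) and
(\ref{B}),
$$v(\zeta)\le Cn\sigma(\sigma/\eta)^{\gamma}+4\log(1/\eta)+C.$$
Now (A) gives $v\le Cn\sigma(\sigma/\tau)^{\gamma}+O(E)$ on the whole circle
$|\zeta|=\tau$. By Cauchy's inequality,
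$\|A_i\psi^{-i}\|_{\mu}\le e^{\Theta}\tau^i$.

By Jackson's theorem there is a polynomial $P$ of degree
$O(\tau^{-3})=O(\eps^{-6})$ with $\frac12\le P\psi\le\frac32$ on $[-1,1]$.
Applying (\ref{BM}) to $A_iP^i$, we find $|A_i|\le e^{\Theta}(6\tau\psi)^i$ on
$[-1,1]$.

For imaginary $u$ we have $\psi(\cosh u)\le|\sinh(u+\tau)|$. The function
$A_i(\cosh u)/\sinh^i(u+\tau)$ is holomorphic and bounded for $\Re u\ge 0$. So
the maximum principle gives, for all complex $x=\cosh u$ with $\Re u\ge 0$,
$$|A_i(x)|\le e^{\Theta}\big|6\tau\sinh(u+\tau)\big|^i
\le e^{\Theta}\big[C\tau(|x^2-1|^{1/2}+\tau)\big]^i.$$
The lemma follows by summing a geometric series.\eop

We write $K[u,v]=K(\cosh u,\cosh v)$, and similarly $R[u,v]$. For a small
fixed $\theta>0$ let
$$U_{\theta}=\{u:\operatorname{dist}(u,\pi\ii\mathbb{Z})>\theta\}.$$
From now on constants may depend on $\theta$. As $\theta$ is arbitrary, an
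estimate proved on $U_{\theta}$ may also be used on $U_{\theta/2}$. Under
$z=e^u$, the bounded holomorphic functions on $U_{\theta}$ with period
$2\pi\ii$ become holomorphic functions on a fixed domain of the sphere which
contains $0$ and $\infty$. We apply (B) and the two-constants theorem in this
domain.

Let $x=\cosh u$ with $u\in U_{\theta}$. Lemma \ref{crude}, with $\tau$ a large
multiple of $\sigma$, gives a constant $A\ge 20$ such that
\be\label{far}|K(x,y)|+|K(y,x)|\le e^{-cn\sigma}\qquad\mbox{unless }\;
y=\cosh(u+t)\;\mbox{ with }\;|t|\le A\sigma/2.\ee
We say that $y$ is {\em near} $x$ if $y=\cosh(u+t)$ with $|t|\le A\sigma$. We
call $t$ {\em admissible} if
$$|t|\le A\sigma+O(\eps^2)\qquad\mbox{and}\qquad|\Re t|\ge\sigma-O(\eps^2).$$
The terms $O(\eps^2)$ allow for a bounded number of perturbations of $t$ of
size $\eps^2$.

\lem{\label{flat}Let $u\in U_{\theta}$ and $x=\cosh u$.

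{\rm (a)} If $t$ is admissible, then $K[u,u+t]$, $K[u+t,u]$ and $R[u,u+t]$ are
at most $e^{O(E)}$ in absolute value.

{\rm (b)} If $G(y)\ge\sigma$ and $y$ is not near $x$, then
$|R(x,y)|\le e^{-cn\sigma}$.}

\pf Replacing $(u,t)$ by $(-u,-t)$ if necessary, we assume that $\Re t>0$. For
$\Re u\ge 0$ the bound on $K[u,u+t]$ is (\ref{first}). Consider the left
half-plane with the discs of radius $2A\sigma$ around the points of
$\pi\ii\mathbb{Z}$ removed. There lemma \ref{crude}, with $\tau$ a small
multiple of $\sigma$, gives $\log|K[u,u+t]|\le Cn\sigma$. Seen from a point of
$U_{\theta}$, the semicircles on the boundary have harmonic measure
$O(\sigma)$. Hence $\log|K[u,u+t]|\le O(E)+O(n\sigma^2)=O(E)$. The bound on
$K[u+t,u]$ follows from
\be\label{refl}K[u+t,u]=K[v,v+t],\qquad v=-u-t.\ee

Let $y=\cosh(u+t)$. Then $G(x)+G(y)\ge|\Re t|$, so $R[u,u+t]$ is holomorphic
in $u$. By (\ref{R}) and (\ref{h}) it is at most
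$e^{O(E)}G_*(x)^{-3}G_*(y)^{-3}$. The sub-mean value inequality for $\log|R|$
removes the last two factors. This proves (a).

For (b), let $x'=\cosh u'$ with $|u'-u|<10\sigma$. By (\ref{R}), (\ref{h}) and
(\ref{far}) we have $|R(x',y)|\le e^{O(E)}G_*(x')^{-3}$. We even have
$|R(x',y)|\le e^{-cn\sigma}$ where $G(x')\ge 2\sigma$, and this is a fixed
proportion of the disc. Now apply the sub-mean value inequality again.\eop

\subsection*{Two identities}

We fix a good interval $J_0$ with endpoints very close to $\pm\frac14$. For a
holomorphic function $F$ we write $F^{\#}(x)=\overline{F(\bar x)}$.

\lem{\label{mean}Let $E=o(Y)$, $Y\le n$ and
$\omega(x)=(1-x^2)^{2\lceil Y\rceil}$. Let $F$ and $F_1$ be holomorphic and at
most $e^{O(E)}$ for $|x|<\frac12$. Suppose that one of the following holds:

{\rm (a)} $\int_{J_0}|F|^2\omega\,d\mu\le e^{-cY}$;

{\rm (b)} $|Fm-F_1|\le e^{-cY}$ whenever $|x|<\frac12$ and $|\Im x|\ge C\eps$.

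Then $|F|\le e^{-c'Y}$ on a fixed real segment around $0$, with $c'>0$ fixed.}

\pf Assume (b), and let $\Pi=J_0+\ii[-C\eps,C\eps]$. By (C),
$$\int_{J_0}|F|^2\omega\,d\mu
=\frac{1}{2\pi\ii}\oint_{\partial\Pi}(Fm-F_1)F^{\#}\omega\,dx.$$
We have $|\omega|\le e^{O(E)}$ on the horizontal sides, and
$|\omega|\le e^{-cY}$ on the vertical sides. So (a) holds.

Assume (a), and let $P$ be the Taylor polynomial of $F$ at $0$ of degree
$d=\lceil Y\rceil$. Then $|F-P|\le e^{-cY}$ on $J_0$, and
$\|P\|\le e^{O(E)}3^d$. If $b$ is a large fixed integer, it follows that
$\|P(x)(1-x^2)^{bd}\|_{\mu}\le e^{-cY}$. By (\ref{BM}) the same is true for
the maximum norm. On a sufficiently short segment around $0$ the factor
$(1-x^2)^{bd}$ can be dropped.\eop

From now on $K$ and $R$ belong to the scale $\sigma_1$, while $\tilde K$ and
$\tilde R$ belong to a scale $\tilde\sigma\in\{\sigma_1,\sigma_2\}$. Let $t$
and $\tilde t$ be admissible for these two scales, and let $|\tau|\le\eps^2$.
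We consider the four points
$$x=\cosh u,\qquad x_1=\cosh(u+\tau),\qquad y=\cosh(u+t),\qquad
\tilde y=\cosh(u+\tilde t\,)$$
and the values
$$k=K(x,y),\qquad l=K(y,x),\qquad r=R(x,y).$$
A subscript 1 means that $x$ is replaced by $x_1$. A tilde means that $K$, $R$
and $y$ are replaced by $\tilde K$, $\tilde R$ and $\tilde y$. By lemma
\ref{flat} all these values are at most $e^{O(E)}$.

\lem{\label{ident}For $u\in U_{\theta}$, both
$$W_0=k\,l_1\tilde k_1\tilde l-\tilde k\,\tilde l_1k_1l\qquad\mbox{and}\qquad
W_1=(r\tilde k-\tilde rk)\,l_1\tilde l_1-r_1l\,\tilde k\,\tilde l_1
+\tilde r_1\tilde l\,k\,l_1$$
are at most $e^{-cn\tilde\sigma}$ in absolute value.}

\pf Let $|\Re u|\ge C\eps$ with $C$ large, so that $G\ge 2\sigma_1$ at all
four points. By (\ref{R}) and (\ref{h}), the equations
$$m(x)k+m(y)l=r,\qquad m(x_1)k_1+m(y)l_1=r_1$$
and their counterparts with tildes hold up to errors $O(e^{-cn\tilde\sigma})$.
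Eliminating $m(y)$, $m(\tilde y)$ and $m(x)$, we get
\be\label{elim}m(x_1)W_0-W_1=O(e^{-cn\tilde\sigma}),\qquad|\Re u|\ge C\eps.\ee
Keep $t$, $\tilde t$ and $\tau$ fixed, and use $x_1$ as a coordinate around
$u=\pi\ii/2$. Then (\ref{elim}) holds on both sides of the real $x_1$-axis. By
lemma \ref{mean}(b), $|W_0|\le e^{-cn\tilde\sigma}$ on a fixed segment. The
two-constants theorem extends this to $U_{\theta}$. Now (\ref{elim}) bounds
$W_1$ around $u=1$, and the two-constants theorem applies once more.\eop

\subsection*{Lower bounds}

We call an admissible $t$ {\em $\eta$-active} if
$|K[v,v+t]|\ge e^{-\eta n}$ for some $v\in U_{\theta/2}$, and likewise for
$\tilde t$ and $\tilde K$. By (\ref{refl}), $t$ is $\eta$-active if $|k|$ or
$|l|$ is at least $e^{-\eta n}$.

If $|r|\ge e^{-\eta n}$ and $\eps^2\le\eta=o(\sigma_1)$, then $t$ is
$O(\eta)$-active. Indeed, (B) applied to $CE-\log|R[v,v+t]|$ gives a point $v$
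with $|v-1|<\frac12$ at which $|R[v,v+t]|\ge e^{-O(\eta n)}$. At this point we
can use (\ref{R}) and (\ref{h}).

\lem{\label{choice}Let $u\in U_{\theta}$, $|\Re u|\le 2H$ and $\eta\ge\eps^2$,
and let $t_0$ and $\tilde t_0$ be $\eta$-active. Let $F(t,\tilde t\,)$ be
holomorphic and at most $e^{O(E)}$ for $|t-t_0|<\eps^2$,
$|\tilde t-\tilde t_0|<\eps^2$, and let $|F(t_0,\tilde t_0)|\ge e^{-\eta n}$.
Then there are $t$, $\tilde t$ in these discs and a $\tau$ with
$|\tau|<\eps^2$ such that
$$|F|,\;|k_1|,\;|l_1|,\;|\tilde k_1|,\;|\tilde l_1|\;\ge\;e^{-O(H\eta n)}.$$}

\pf For large $C$ the function $\psi(v,t)=CE-\log|K[v,v+t]|$ is nonnegative
and superharmonic in each variable. At some point $(v_0,t_0)$ it is
$O(\eta n)$. So the mean of $\psi(v_0,\cdot)$ over $|t-t_0|<2\eps^2$ is
$O(\eta n)$.

A disc of radius $2\eps^2$ in the $v$-plane with $|\Re v|\le 3H$ corresponds,
up to bounded distortion, to a disc on the sphere of radius at least
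$e^{-O(H)}$. By (B), the mean of $\psi$ over the product of such a disc with
$|t-t_0|<2\eps^2$ is $O(H\eta n)$.

Now $k_1$ and $l_1$ are the values of $K[v,v+t-\tau]$ at $v=u+\tau$ and at
$v=-u-t$. Hence the nonnegative functions $CE-\log|k_1|$ and $CE-\log|l_1|$
have mean $O(H\eta n)$ over the polydisc in $(t,\tilde t,\tau)$. The same
holds with tildes. The mean of $CE-\log|F|$ is $O(\eta n)$. We choose a point
at which the sum of these five functions does not exceed its mean.\eop

The next lemma is the central step. We put $Z=n\eps^{5/4}$, so that $E=o(Z)$
and $Z=o(n\eps)$.

\lem{\label{nondeg}For every $u\in U_{\theta}$ with $|\Re u|\le 2H$ there is
an admissible $t$ such that $|k|\ge e^{-Z}$ and $|l|\ge e^{-Z}$.}

\pf In this proof $j\in\{n,n+1\}$. By (\ref{wr}) and the upper bounds for
$p_j$, $q_j$ and $Q_j$,
\be\label{lowpq}\max_j|p_j(x)|\ge e^{-O(E)+nG(x)},\qquad
\max_j|Q_j(x)|\ge e^{-O(E)-nG(x)}.\ee
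For the first inequality, use the form of (\ref{wr}) with $q_j$ if
$G(x)<\eps^2$, and the form with $Q_j$ otherwise. The second inequality is
only needed for $x\notin[-1,1]$.

{\em Step 1. There is an admissible $t$ with $|k|\ge e^{-O(E)}$.} We have
$$\Lambda_jp_j(x)=\frac{1}{2\pi\ii}\oint K(x,y)p_j(y)\,dy$$
over the ellipse $G(y)=G(x)+\sigma_1$. On this ellipse
$|p_j(y)|\le\exp(nG(x)+n\sigma_1+O(E))$. So (\ref{lowpq}) gives a point $y$ on
it with $|K(x,y)|\ge e^{-O(E)}$. By (\ref{far}) this point is near $x$, and
$|\Re t|\ge G(y)-G(x)=\sigma_1$.

{\em Step 2. If $G(x)\ge 2\sigma_2$ and $\tilde\sigma=\sigma_2$, then there is
an admissible $\tilde t$ with $|\tilde l|\ge e^{-O(E)}$.} By (\ref{exp}),
$$\tilde\Lambda_jQ_j(x)=\int\tilde K(\xi,x)p_j(\xi)\,d\mu(\xi)
=\frac{1}{2\pi\ii}\oint\tilde K(y,x)Q_j(y)\,dy$$
over the ellipse $G(y)=G(x)-\sigma_2$. We conclude as in step 1, now using
(\ref{Q}).

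{\em Step 3. If $G(x)<2\sigma_2$ and $\tilde\sigma=\sigma_1$, then there is an
admissible $\tilde t$ with $|\tilde l|\ge e^{-O(Hn\sigma_2)}$.} Let $\Gamma$
be the ellipse $G(y)=\sigma_1+2\sigma_2$. We multiply (\ref{R}) by $p_j(y)$
and integrate over $\Gamma$. We have $mp_j=q_j+Q_j$. Also
$\oint_{\Gamma}K(y,x)Q_j(y)\,dy=0$, because the integrand is holomorphic
outside $\Gamma$ and is $O(y^{-2})$. The result is
$$\Lambda_jq_j(x)=\frac{1}{2\pi\ii}\oint_{\Gamma}
\big[R(x,y)p_j(y)-K(y,x)q_j(y)\big]dy.$$
By continuity this also holds for $x\in[-1,1]$. Together with the formula for
$\Lambda_jp_j(x)$ it gives
\begin{align*}
&(2\pi\ii)^2\Lambda_n\Lambda_{n+1}\,(p_nq_{n+1}-p_{n+1}q_n)(x)\\
&\quad=\oint_{\Gamma}\oint_{\Gamma}
\Big\{(k\tilde r-\tilde kr)\,p_n(y)p_{n+1}(\tilde y)
-k\tilde l\,\big[p_n(y)q_{n+1}(\tilde y)-p_{n+1}(y)q_n(\tilde y)\big]\Big\}
\,dy\,d\tilde y.
\end{align*}
The left-hand side is at least $e^{2n\sigma_1-O(E)}$ in absolute value. Each
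of the polynomials on the right is at most $\exp(n\sigma_1+2n\sigma_2+O(E))$.
So there are $y,\tilde y\in\Gamma$ with
$$|k\tilde l|\ge e^{-5n\sigma_2}\qquad\mbox{or}\qquad
|k\tilde r-\tilde kr|\ge e^{-5n\sigma_2}.$$
By (\ref{far}) and lemma \ref{flat}, both points are near $x$. So $t$ and
$\tilde t$ are admissible.

In the first case we are done. In the second case $t$ and $\tilde t$ are both
$O(\sigma_2)$-active, and we apply lemma \ref{choice} to
$F=k\tilde r-\tilde kr$. Afterwards the first term of $W_1$ is at least
$e^{-O(Hn\sigma_2)}$. But $|W_1|\le e^{-cn\sigma_1}$, and
$H\sigma_2=o(\sigma_1)$. Hence $|l|$ or $|\tilde l|$ is at least
$e^{-O(Hn\sigma_2)}$. As the two scales are equal here, either one serves.

{\em Step 4.} We now have admissible $t$ and $\tilde t$ with
$|k|,|\tilde l|\ge e^{-O(\eta n)}$, where
$$(\eta,\tilde\sigma)=(\eps^2,\sigma_2)\qquad\mbox{or}\qquad
(\eta,\tilde\sigma)=(H\sigma_2,\sigma_1).$$
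In both cases $H\eta=o(\tilde\sigma)$ and $H\eta=o(\eps^{5/4})$. We apply
lemma \ref{choice} to $F=k\tilde l$. Afterwards $k$ and the first term of
$W_0$ are at least $e^{-O(H\eta n)}$ in absolute value. Since
$|W_0|\le e^{-cn\tilde\sigma}$, the same is true of the second term of $W_0$.
This term is $l$ times a factor which is at most $e^{O(E)}$.\eop

\subsection*{The logarithmic derivative of the weight}

Let $X_n=\{\cosh u:u\in U_{\theta},\;|\Re u|<H\}$.

\lem{\label{ode}There are holomorphic functions $g_n$ and $f_n$ on $X_n$ such
that $|g_n(x)|\le n^4/(1+|x|)$, $|f_n|\le e^{O(Z)}$ and
$$|m'-g_nm-f_n|\le e^{-cn\eps}\qquad\mbox{where }\;G\ge C\eps.$$}

\pf We work in the larger region which corresponds to $\theta/2$ and $2H$, and
use only the scale $\sigma_1$. We call $y$ {\em suitable} for $x$ if $t$ is
admissible and $|k|,|l|\ge e^{-O(Z)}$. For such $y$ we put
$$g_y(x)=\frac{\partial}{\partial x}\log\frac{K(y,x)}{K(x,y)},\qquad
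f_y(x)=\frac{K(y,x)}{K(x,y)}\,\frac{\partial}{\partial x}
\frac{R(x,y)}{K(y,x)}.$$
Both are at most $e^{O(Z)}$. Divide (\ref{R}) by $K(y,x)$ and differentiate
with respect to $x$. By (\ref{h}) this gives
$m'=g_ym+f_y+O(e^{-cn\eps})$ for $G(x)\ge C\eps$.

At $\tau=0$ we have
$$\frac{\partial W_0}{\partial\tau}
=kl\tilde k\tilde l\,(g_y-g_{\tilde y})\sinh u,\qquad
\frac{\partial W_1}{\partial\tau}
=-kl\tilde k\tilde l\,(f_y-f_{\tilde y})\sinh u.$$
By lemma \ref{ident} and Cauchy's inequality, a change of the suitable point
therefore changes $g_y$ and $f_y$ by $O(e^{-cn\eps})$ only.

By lemma \ref{nondeg} every point has a suitable $y$, and this $y$ stays
suitable on a disc of radius $e^{-2Z}$. We glue the local functions by a
partition of unity with gradients $e^{O(Z)}$. The two resulting smooth
functions have $\bar\partial$-derivatives $O(e^{-cn\eps})$. Subtracting the
Cauchy transforms of these derivatives, we obtain holomorphic functions $g_n$
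and $f_n$. They differ from $g_y$ and $f_y$ by $O(e^{-cn\eps})$ for every
suitable $y$.

It remains to improve the bound on $g_n$. Fix $u_0$, and take $y$ from lemma
\ref{nondeg}. On the disc $|u-u_0|<\eps^2$ the functions $K(\cosh u,y)$ and
$K(y,\cosh u)$ are at most $e^{O(E)}$, and at the centre they are at least
$e^{-Z}$. By the Poisson--Jensen formula, in the concentric disc of half the
radius each of them has the form
$$e^{\phi(u)}\prod_i\frac{u-u_i}{\eps^2},$$
with $O(Z)$ factors, $|u_i-u_0|<\eps^2$ and $\Re\phi=O(Z)$. Averaging over the
radii between $\eps^2/8$ and $\eps^2/4$, we find a circle around $u_0$ with
two properties: both functions are at least $e^{-O(Z)}$ on it, and its
distance to all the $u_i$ is at least $\eps^2/n$. On this circle $y$ is
suitable and $|g_y\sinh u|\le n^3$. Since $|\sinh u|\ge c(1+|x|)$, the maximum
principle gives the stated bound.\eop

Let $J$ be a fixed good interval in $X_n$, and let $I$ be a fixed compact
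interval in the interior of $J$. Put $\Pi_n=J+\ii[-C\eps,C\eps]$ and
$$\chi_n(x)=\sqrt{n\eps/\pi}\int_Ie^{-n\eps(x-\xi)^2}d\xi.$$
The functions $\chi_n$ and $\chi_n'$ are at most $e^{O(E)}$ on $\Pi_n$, and at
most $e^{-cn\eps}$ on its vertical sides. Let $\phi$ be holomorphic on
$\Pi_n$, and put $F=\chi_n\phi$. By (C) and Cauchy's theorem,
$$\int_J(F'+g_nF)\,d\mu=\frac{1}{2\pi\ii}\oint_{\partial\Pi_n}
\big[F'm+F(g_nm+f_n)\big]dx.$$
By lemma \ref{ode}, the integrand on the horizontal sides is $(Fm)'$ up to a
small error. Hence
\be\label{weak}\Big|\int_J\big[(\chi_n\phi)'+g_n\chi_n\phi\big]d\mu\Big|
\le e^{-cn\eps}\max_{\Pi_n}\big(|\phi|+|\phi'|\big).\ee

Now we prove convergence. By lemma \ref{peak} there is a sequence of peaks in
which the successor $n^*$ of $n$ satisfies
$$n^*>n(\log n)^{30},\qquad\log n^*=o(E).$$
In particular $n^*\eps(n^*)\ge n$. By lemma \ref{ode}, both $g_n$ and
$g_{n^*}$ are at most $e^{O(E)}$ on $X_n$. This is where the polynomial bound
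on $g_{n^*}$ is needed.

Take $J=J_0$, $I=[-\frac15,\frac15]$, $Y=n\eps$ and
$\phi=(g_n-g_{n^*})^{\#}\omega$, with $\omega$ as in lemma \ref{mean}. We
apply (\ref{weak}) to this $\phi$ both for $n$ and for $n^*$. On $J_0$ we may
replace $\chi_n$ and $\chi_{n^*}$ by $1$ at the cost of an error $O(e^{-cY})$.
Indeed, for $|x|\le\frac{1}{10}$ they are that close to $1$, together with
their derivatives, and elsewhere $\omega$ is that small. Subtraction gives
$$\int_{J_0}|g_n-g_{n^*}|^2\omega\,d\mu\le e^{-cY}.$$
By lemma \ref{mean}(a) and the two-constants theorem,
$|g_n-g_{n^*}|\le e^{-cn\eps}$ on every fixed compact subset of
$\cosh U_{\theta}$. These bounds are summable. So $g_n$ converges locally
uniformly on $\cosh U_{\theta}$ to a holomorphic function $g$.

Return to general $I$ and $J$, and let $\phi$ be a fixed polynomial with
double zeros at both ends of $I$. Then $\chi_n'\phi\to 0$ uniformly on $J$, and
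(\ref{weak}) gives
$$\int_I(\phi'+g\phi)\,d\mu=0.$$
Such polynomials approximate every test function on the interior of $I$ in the
$C^1$ norm. So $\mu'=g\mu$ there, in the sense of distributions. As $\theta$
is arbitrary and the support of $\mu$ is infinite, $\mu$ has a positive
analytic density $w$ on $(-1,1)$. The functions $g$ for different $\theta$ all
continue $w'/w$. This proves the first part of theorem \ref{cont}.

Under the additional hypothesis, (\ref{BM}) holds with $\eps=(\log n)^{-20}$,
and then $H=(\log n)^2$. By lemma \ref{ode}, $g_n$ tends to zero uniformly on
the circle $|x|=e^H/4$. So the Laurent expansion of $g$ for $|x|>1$ contains
only negative powers of $x$. This proves theorem \ref{cont}.

\section{Proof of theorem \ref{main}.}

By theorems \ref{reg} and \ref{cont}, we have $d\mu=w\,dx$ on $(-1,1)$, and
$g=w'/w$ is holomorphic in $\mathbb{C}\setminus\{-1,1\}$. We study the
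endpoint $x=1$. Let $\alpha$ be the residue of $g$ there. It is real, because
$g$ is real on $(-1,1)$. With $\xi=1-x$ we have
$$w=\xi^{\alpha}\sum_{i=-\infty}^{\infty}c_i\xi^i,\qquad 0<|\xi|<2.$$

Put $L^tF=\sum_i(-1)^i(a_iF)^{(i)}$ and
$$[F,P]=\sum_{i=1}^{\infty}\sum_{j=0}^{i-1}(-1)^j(a_iF)^{(j)}P^{(i-1-j)}.$$
By (\ref{class}) these series converge locally uniformly if $F$ is analytic
and $P$ is a polynomial or, on the real line, a polynomial times a cut-off
function. We have Lagrange's identity $[F,P]'=F\,LP-P\,L^tF$.

Let $P_1$ and $P_2$ be polynomials. Take for $f_2$ in (\ref{sym}) a polynomial
times a difference of two cut-off functions, and integrate by parts. This
shows that $L^t(wP_1)=wLP_1$ on $(-1,1)$. The identity persists under analytic
continuation. So, with $F=P_1LP_2-P_2LP_1$, we have $wF=[wP_1,P_2]'$.

Let $0<\eta<\frac12$. Integration once around the circle $|x-1|=\eta$,
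starting at $1-\eta$, gives
$$\oint Fw\,dx=(e^{2\pi\ii\alpha}-1)\,[wP_1,P_2](1-\eta).$$
Next let $\chi$ be a cut-off function for $[1-2\eta,1-\eta]$. Then (\ref{sym})
with $f_1=P_1$ and $f_2=\chi P_2$ gives
$$\int_{[1-\eta,1]}F\,d\mu=-[wP_1,P_2](1-\eta).$$
Hence the functional
$$v(P)=\oint_{|x-1|=\eta}Pw\,dx+(e^{2\pi\ii\alpha}-1)\int_{[1-\eta,1]}P\,d\mu$$
satisfies $v(p_ip_j)=0$ whenever $\lambda_i\ne\lambda_j$. By Cauchy's theorem
it does not depend on $\eta$. So for every small $\eta$ we have
$|v(P)|\le C_{\eta}\max_{|x-1|\le\eta}|P|$.

We claim that $v=0$. Let $n$ be a large peak. Then $v$ annihilates the
products of $p_n$ and of $p_{n+1}$ with all polynomials of degree at most
$n/2$. Let $P$ be a fixed polynomial. By (\ref{wr}),
$$P=b_n\big(p_n\cdot q_{n+1}P-p_{n+1}\cdot q_nP\big),\qquad 0<b_n\le 1.$$
All polynomials on the right are at most $C^n$ for $|x-1|\le 1$. We replace
$q_{n+1}P$ and $q_nP$ by their Taylor polynomials at $1$ of degree
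$\lfloor n/2\rfloor$, and find $|v(P)|\le C_{\eta}C^n\eta^{n/2}$. For small
$\eta$ this tends to zero, which proves the claim.

Suppose that $\alpha$ is an integer. Then $v=0$ says that $w$ is holomorphic
at $1$. Its order of vanishing is $\alpha$, so $\alpha\ge 0$.

Suppose that $\alpha$ is not an integer. Then $v(\xi^j)=0$ says that
\be\label{mom}\int_{[1-\eta,1]}\xi^j\,d\mu
=\sum_{i=-\infty}^{\infty}\frac{c_i\eta^{i+j+\alpha+1}}{i+j+\alpha+1},\qquad
j=0,1,2,\ldots.\ee
We argue as in Carlson's theorem. The function
$$\Psi(z)=\int_0^{\eta}\xi^zw\,d\xi
-\sum_{i=-\infty}^{\infty}\frac{c_i\eta^{i+z+\alpha+1}}{i+z+\alpha+1}$$
is meromorphic for $\Re z>0$ and does not depend on $\eta$. By (\ref{mom}) it
vanishes at the positive integers. So
$$\Psi_1(z)=\Psi(z)\,\frac{\sin\pi(z+\alpha)}{\sin\pi z}$$
is holomorphic for $\Re z\ge\frac12$, and there
$|\Psi_1(z)|\le C_{\eta}\eta^{\Re z}$ for every small $\eta$. The
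Phragm\'en--Lindel\"of principle improves this to
$|\Psi_1(z)|\le C\eta^{\Re z-1/2}$ with $C$ independent of $\eta$. Hence
$\Psi=0$, and its residues show that $c_i=0$ for all large negative $i$.

As $\alpha$ is the residue of $w'/w$, the function $\xi^{-\alpha}w$ is then
holomorphic and nonzero at $\xi=0$. Since $w$ is integrable, $\alpha>-1$. Now
(\ref{mom}) with $j=0$ shows that $\mu$ has no mass at $x=1$.

The endpoint $x=-1$ is treated in the same way. We conclude that
$$w(x)=(1-x)^{\alpha}(1+x)^{\beta}e^{S(x)}$$
with $\alpha,\beta>-1$ and $S$ entire, and that the masses satisfy
(\ref{int}). In particular $\mu(I)\ge c|I|^C$ for all intervals
$I\subset[-1,1]$. By Markov's inequality, a polynomial $P$ of degree $d\ge 1$
satisfies $|P|\ge\frac12\|P\|$ on an interval of length $1/(2d^2)$. So the
additional hypothesis of theorem \ref{cont} holds. It follows that
$S'(x)\to 0$ as $x\to\infty$, and so $S$ is constant. This proves theorem
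\ref{main}.

\section{Differential equations of class 1}

In this section we show that theorem \ref{main} fails for $s=1$.

For $\beta=\alpha$ and $N=M$, the equation in \cite[Theorem 2]{Sym} is
obtained from the ultraspherical equation by changing the eigenvalue and
adding $M\sum_{i\ge 2}c_i(x)y^{(i)}(x)$, where
$$c_i(x)=(2\alpha+3)(1-x^2)\,\frac{2^i}{i!}\,
P_{i-2}^{(\alpha-i+3,\alpha-i+3)}(x).$$
The explicit formula \cite[(4.3.2)]{Szego} for the Jacobi polynomials gives
$$\sum_{j=0}^{\infty}P_j^{(a-j,a-j)}(x)\,t^j
=\Big(1+\frac{x+1}{2}\,t\Big)^a\Big(1+\frac{x-1}{2}\,t\Big)^a.$$
With $a=\alpha+1$ and $t=2/(y-x)$ we find, for large $y$,
$$\sum_{i=2}^{\infty}\frac{i!\,c_i(x)}{(y-x)^{i+1}}
=\frac{4(2\alpha+3)(1-x^2)}{(y-x)^3}
\left(\frac{y^2-1}{(y-x)^2}\right)^{\alpha+1}.$$
So this equation is of class 1 for every $\alpha>-1$. If $\alpha$ is not an
integer, its kernel has branch points at $y=\pm 1$. Theorem \ref{main} shows
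that no other choice of the equation does essentially better: if a weight
(\ref{weight}) violates (\ref{int}), then its orthogonal polynomials satisfy
no nontrivial equation (\ref{dv}) of any class $s>1$.

Nor does it help to require the coefficients in class 1 to decrease at a fast
geometric rate. Let $\frac12\le q<1$ and $x=(z+z^{-1})/2$. The continuous
$q$-Hermite polynomials \cite{AW} are the eigenfunctions of
$$Lf(x)=V(z)\big[f(y_+)-f(x)\big]+V(z^{-1})\big[f(y_-)-f(x)\big],$$
where
$$V(z)=\frac{1}{(1-z^2)(1-qz^2)},\qquad
y_{\pm}=\frac{q^{\pm 1}z+q^{\mp 1}z^{-1}}{2}.$$
For $i\ge 1$ we have $i!\,a_i(x)=V(z)(y_+-x)^i+V(z^{-1})(y_--x)^i$. Estimating
these polynomials on $|z|=2$ gives
$$\|a_i\|\le\frac{C\,[C(1-q)]^i}{i!}$$
with an absolute constant $C$, and $C(1-q)$ can be made arbitrarily small. The
weight function is a constant multiple of
$$\sqrt{1-x^2}\,\prod_{j=1}^{\infty}\big[(1+q^j)^2-4q^jx^2\big].$$
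It defines a regular measure which is not of the form (\ref{weight}).

\end{document}
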